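\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\hat R}
\newcommand{\eps}{\epsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\qbin}[2]{\binom{#1}{#2}_{\!q}}
\newcommand{\eop}{\hfill\rule{2.5mm}{2.5mm}\par\medskip}

\begin{document}

\title{A Spectral Proof of the Characteristic Identity\\ for Quantum Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Pyatov and Saponov on the
characteristic polynomial of the $GL_q(N)$ reflection equation algebra.
The generating matrix $L$ has $N$ commuting copies $Y_1=L,\,Y_2,\dots,Y_N$,
which behave on the $q$-Levi-Civita tensor as its eigenvalues. The
characteristic polynomial becomes $(Y_1-x)\cdots(Y_N-x)$, and the
Cayley-Hamilton identity is the vanishing of this product at $x=Y_1$.
Neither quantum traces nor $q$-antisymmetrizers enter the proof.
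\end{abstract}

\section{Introduction}

The generating matrix $L$ of the reflection equation algebra (REA) obeys a
polynomial identity with central coefficients. This was noticed for $N=2$ by
Kulish and Sklyanin \cite{KS}, and obtained for all $N$ by Nazarov and Tarasov
\cite{NT} from quantum Yangians. Pyatov and Saponov \cite{PS} gave the result
its $R$-matrix form. Their theorem has three parts: an explicit adjugate
$B(L,x)$ of $L-x$ defines a polynomial $\Delta(x)$, the coefficients of
$\Delta(x)$ are the determinant-like elements $\sigma_q(k)$, and $\Delta(L)=0$.
The second part rests on a long calculation, which is left out both in
Ref.~\cite{PS} and in its extension to even Hecke symmetries \cite{GPS}.

The simplest earlier proof of $\Delta(L)=0$ known to us is that of Isaev,
Ogievetsky and Pyatov \cite{IOP1,IOP2} (see also \cite{Is}). It builds the
tower of $q$-antisymmetrizers, sets up partial quantum traces, and proves a
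lemma on shifting multiple traces between matrix spaces. A telescoping sum then
yields the Cayley-Hamilton-Newton identities, and the last of these is evaluated
by means of the top antisymmetrizer. That method covers a wider class of
algebras than the REA. It gives the coefficients as multiple quantum traces and
does not treat $B(L,x)$.

Here all three parts of the theorem are derived from the defining relations
without any of these tools. The only outside fact needed is the Gauss formula
for $q$-binomial coefficients. We use commuting copies $Y_k$ of $L$, which are
well known. They are the Bernstein (or Jucys-Murphy) generators of the affine
Hecke algebra, and their symmetric polynomials commute with the Hecke generators
\cite{Lu,Is}. We reprove this in a few lines. The link between these symmetric
polynomials in the sign sector and the invariants of the REA belongs to the
Schur-Weyl picture developed by Gunningham, Jordan and Vazirani \cite{GJV}, and
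we do not claim it as new. The sum $Y_1+\dots+Y_N$ occurs already in
Ref.~\cite{PS}, as the symmetrizer of $L$. What we have not met in the
literature is the proof assembled from these ingredients. In it the substitution
$x=Y_1$ gives the identity, and a single exchange rule takes the place of the
omitted calculation.

Let us recall the elementary classical argument that serves as the model. For a
complex $N\times N$ matrix $A$, let $A_k$ be its copy acting in the $k$-th
factor of $(\mathbb C^N)^{\otimes N}$, and let $\eps$ be the Levi-Civita tensor.
By the definition of the determinant,
\begin{equation}
(A_1-x)\cdots(A_N-x)\,\eps=\eps\,\det(A-x).
\end{equation}
The $A_k$ commute, so one may put $x=A_1$. The left side vanishes, and the
Cayley-Hamilton theorem follows. We shall see that the same argument works for
quantum matrices.

\section{Commuting Copies of $L$ and Characteristic Polynomial}

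We begin with notation, which agrees with that of Ref.~\cite{PS}. Put
$\lambda=q-q^{-1}$ and $p_q=q^{p-1}+q^{p-3}+\dots+q^{1-p}$. We assume
$N_q!\ne0$, as the normalization of $\sigma_q(k)$ requires. The $GL_q(N)$
$R$-matrix is the symmetric matrix
$$
\R=q\sum_aE_{aa}\otimes E_{aa}+\sum_{a\ne b}E_{ab}\otimes E_{ba}
+\lambda\sum_{a<b}E_{aa}\otimes E_{bb}.
$$
We write $\R_i$ for its copy in the matrix spaces $i,i+1$. The matrix $L$ always
acts in the first space, and unit matrices are omitted. The Yang-Baxter
equation, the Hecke condition and the defining relations of the REA read
\begin{equation}\label{rel}
\R_i\R_{i+1}\R_i=\R_{i+1}\R_i\R_{i+1},\qquad
\R_i^2=1+\lambda\R_i,\qquad
L\R_1L\R_1=\R_1L\R_1L .
\end{equation}

The $q$-Levi-Civita tensor $\eps$ is a column in $N$ matrix spaces. Its
component $\eps^{a_1\dots a_N}$ is $(-q)^\ell$ if $a_1\dots a_N$ is a
permutation with $\ell$ inversions, and is zero otherwise. It is characterized,
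up to a factor, by
\begin{equation}\label{eps}
\R_i\,\eps=-q^{-1}\eps,\qquad 1\le i\le N-1 .
\end{equation}
These equations are linear with numerical coefficients, so any solution with
entries in the REA has the form $\eps\,c$ with $c$ in the REA. Since $\R$ is
symmetric, we also have $\eps^T\R_i=-q^{-1}\eps^T$. For a matrix $X$ in $N$
spaces we set
$$
\av X=\frac{\eps^TX\eps}{\eps^T\eps},\qquad \eps^T\eps=q^{N(N-1)/2}N_q! .
$$
The determinant-like elements of Ref.~\cite{PS} are $\sigma_q(0)=1$ and
\begin{equation}\label{sigma}
\sigma_q(k)=q^{-k(N-k)}\qbin Nk\av{(L\R_1\cdots\R_{k-1})^k},\qquad
\qbin Nk=\frac{N_q!}{k_q!\,(N-k)_q!}.
\end{equation}
The prefactor is the one in the classical Gauss formula (see e.g. \cite{KC}),
\begin{equation}\label{gauss}
\sum_{S}q^{-2d(S)}=q^{-k(N-k)}\qbin Nk,\qquad d(S)=\sum_{a=1}^k(j_a-a),
\end{equation}
where $S=\{j_1<\dots<j_k\}$ runs over the $k$-element subsets of
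$\{1,\dots,N\}$.

Now introduce the copies of $L$:
\begin{equation}\label{Y}
Y_1=L,\qquad Y_{k+1}=\R_kY_k\R_k .
\end{equation}
They satisfy
\begin{align}
&[\R_i,Y_k]=0\qquad (k\ne i,\,i+1),\label{c1}\\
&[Y_j,Y_k]=0,\label{c2}\\
&[\R_i,\,Y_iY_{i+1}]=[\R_i,\,Y_i+Y_{i+1}]=0.\label{c3}
\end{align}
Indeed, (\ref{c1}) holds for $k<i$ because $Y_k$ acts in the first $k$ spaces.
For $k=i+2$ the Yang-Baxter equation gives
$$
\R_iY_{i+2}=\R_{i+1}\R_i\,\R_{i+1}Y_i\,\R_i\R_{i+1}
=\R_{i+1}\R_i\,Y_i\R_{i+1}\,\R_i\R_{i+1}=Y_{i+2}\R_i ,
$$
and larger $k$ follow from (\ref{Y}). Next, the reflection equation says that
$Y_1$ commutes with $Y_2$. It also commutes with $\R_2,\R_3,\dots$, and hence
with every $Y_k$. For $j<k$ the matrix $Y_j$ is a word in
$Y_1,\R_1,\dots,\R_{j-1}$, each of which commutes with $Y_k$. This proves
(\ref{c2}). Finally, $\R_iY_iY_{i+1}=Y_{i+1}Y_i\R_i$ by (\ref{Y}), and by the
Hecke condition both $\R_i(Y_i+Y_{i+1})$ and $(Y_i+Y_{i+1})\R_i$ equal
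$\R_iY_i+Y_i\R_i+\lambda Y_{i+1}$. This proves (\ref{c3}).

Let $x$ be a scalar variable and put
$$
P_n(x)=(Y_1-x)\cdots(Y_n-x),\qquad P_0(x)=1 .
$$
Let $e_k$ be the $k$-th elementary symmetric polynomial in $Y_1,\dots,Y_N$, so
that $P_N(x)=\sum_{i}(-x)^ie_{N-i}$. In products over $i$ below, the index
increases from left to right.

\medskip\noindent
{\bf Proposition.} {\it For $1\le n\le N$ and $0\le k\le N$,}
\begin{gather}
\prod_{i=0}^{n-1}\Big[(L-q^{2i}x)\,\R_1\cdots\R_{n-1}\Big]\,\eps=P_n(x)\,\eps,
\label{prod}\\
e_k\,\eps=\eps\,\sigma_q(k).\label{spec}
\end{gather}

\noindent
{\bf Proof.} By (\ref{eps}) and (\ref{Y}),
$\R_jY_j\eps=-q\,\R_jY_j\R_j\eps=-q\,Y_{j+1}\eps$. Hence we have the exchange
rule
\begin{equation}\label{rule}
\R_j\,(Y_j-q^2x)\,\eps=-q\,(Y_{j+1}-x)\,\eps .
\end{equation}
Take $0\le m<n$ and apply $\R_{n-1},\dots,\R_1$, in this order, to
$P_m(q^2x)\eps$. Each of $\R_{n-1},\dots,\R_{m+1}$ commutes with $P_m$ and
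contributes $-q^{-1}$. Then, for $j=m,\dots,1$, the matrix $\R_j$ meets a
multiple of
$$
(Y_1-q^2x)\cdots(Y_j-q^2x)\;(Y_{j+2}-x)\cdots(Y_{m+1}-x)\,\eps .
$$
It commutes with all the factors except $Y_j-q^2x$. By (\ref{c2}) and
(\ref{rule}) it replaces that factor with $-q(Y_{j+1}-x)$. Multiplying the
outcome by $L-x=Y_1-x$, we get
$$
(L-x)\,\R_1\cdots\R_{n-1}\,P_m(q^2x)\,\eps=(-q)^{2m+1-n}\,P_{m+1}(x)\,\eps .
$$
Use this for $m=0,\dots,n-1$, with $q^{2(n-1-m)}x$ in place of $x$, to apply the
brackets in (\ref{prod}) one by one from the right. The exponents $2m+1-n$ add
up to zero, and (\ref{prod}) follows.

By (\ref{c1})--(\ref{c3}) each $\R_i$ commutes with $P_N(x)$, and so with $e_k$.
Thus $e_k\eps$ solves (\ref{eps}), whence $e_k\eps=\eps\av{e_k}$. To find
$\av{e_k}$, write $Y_S=\prod_{j\in S}Y_j$. If $j\in S$ and $j+1\notin S$, then
replacing $j$ by $j+1$ turns $Y_S$ into $\R_jY_S\R_j$, and so multiplies
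$\av{Y_S}$ by $q^{-2}$. A $k$-element set $S$ is reached from $\{1,\dots,k\}$ in
$d(S)$ such steps. Therefore, for $k\ge1$,
\begin{equation}\label{YS}
\av{Y_S}=q^{-2d(S)}\av{Y_1\cdots Y_k}=q^{-2d(S)}\av{(L\R_1\cdots\R_{k-1})^k},
\end{equation}
where the last equality is (\ref{prod}) with $n=k$ and $x=0$. Summing over $S$
by (\ref{gauss}) gives $\av{e_k}=\sigma_q(k)$. The case $k=0$ is trivial. \eop

We add two remarks, which are not needed for the Theorem.

{\bf 1.} Formula (\ref{spec}) is the quantum counterpart of the expression of
$\sigma(k)$ through eigenvalues. It requires no extension of the center, because
the $Y_k$ are matrices over the REA itself.

{\bf 2.} The quantum Newton relations of Ref.~\cite{PS} follow as well. Let
$s_q(j)=q^{1-N}\,{\rm Tr}\,({\cal D}L^j)$, where
${\cal D}={\rm diag}\,(q^{2a-N-1})_{a=1}^N$. A permutation beginning with $a$
has $a-1$ inversions involving its first entry, so
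$\av{L^j}={\rm Tr}\,({\cal D}L^j)/N_q=q^{N-1}s_q(j)/N_q$. For commuting
variables and $1\le k\le N$ one has
$$
\sum_{|S|=k,\ 1\in S}Y_S=\sum_{j=1}^k(-1)^{j-1}\,Y_1^{\,j}\,e_{k-j}.
$$
Apply $\av{\,\cdot\,}$. By (\ref{YS}), and (\ref{gauss}) for $N-1$ and $k-1$,
the left side becomes $q^{N-k}k_q\,\sigma_q(k)/N_q$. Using (\ref{spec}) on the
right side, we obtain
$$
q^{1-k}k_q\,\sigma_q(k)=\sum_{j=1}^k(-1)^{j-1}s_q(j)\,\sigma_q(k-j).
$$

\medskip
We come now to the main statement.

\medskip\noindent
{\bf Theorem} (Pyatov and Saponov \cite{PS}){\bf .} {\it The matrix polynomial
$$
B(L,x)=\R_1\cdots\R_{N-1}\prod_{i=1}^{N-1}
\Big[(L-q^{2i}x)\,\R_1\cdots\R_{N-1}\Big]
$$
satisfies
\begin{equation}\label{B}
(L-x)\,B(L,x)\,\eps=\eps\,\Delta(x),\qquad
\Delta(x)=\sum_{i=0}^N(-x)^i\,\sigma_q(N-i),
\end{equation}
and $L$ obeys the characteristic identity}
\begin{equation}\label{CH}
\Delta(L)=\sum_{i=0}^N(-L)^i\,\sigma_q(N-i)=0 .
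\end{equation}

\noindent
{\bf Proof.} By (\ref{prod}) with $n=N$, the left side of (\ref{B}) is
$P_N(x)\eps$. By (\ref{spec}) this equals $\eps\,\Delta(x)$.

Since the $Y_k$ commute, we may put $x=Y_1$ in $P_N(x)$, and its first factor
then vanishes. So, by (\ref{spec}),
$$
0=\sum_{i=0}^N(-Y_1)^i\,e_{N-i}\,\eps
=\sum_{i=0}^N(-L)^i\,\eps\,\sigma_q(N-i)=\Delta(L)\,\eps ,
$$
with $\Delta(L)$ acting in the first space. Given $a$ and $b$, let
$b_2,\dots,b_N$ list the indices other than $b$. The component
$(a,b_2,\dots,b_N)$ of the last equality reads
$\Delta(L)_{ab}\,\eps^{b\,b_2\dots b_N}=0$. Hence $\Delta(L)_{ab}=0$. \eop

We close with three comments.

{\bf 1.} The Theorem holds in every quotient of the REA, in particular in the
$SL_q(N)$ case.

{\bf 2.} If one wants only a Cayley-Hamilton identity, with coefficients $c_k$
defined by $e_k\eps=\eps\,c_k$, then (\ref{c1})--(\ref{c3}) and the last
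paragraph of the proof are the whole argument. It involves no division by
$q$-numbers. It thus applies whenever (\ref{eps}) determines $\eps$ up to a
factor, which is so for all $q$ with $q^2\ne-1$, roots of unity included.

{\bf 3.} The centrality of the $\sigma_q(k)$, known from Ref.~\cite{FRT}, was
not used above. It can be recovered by adding one more matrix space. Let $v_a$
be the standard basis of $\mathbb C^N$, and put $U=\R_1\cdots\R_N$ and
$U'=\R_N\cdots\R_1$. For $i<N$ we have $\R_{i+1}U=U\R_i$ and
$\R_iU'=U'\R_{i+1}$. Moreover, $U$ and $U'$ are invertible and preserve the
multiset of indices. Hence the characterization (\ref{eps}) gives
$$
U(\eps\otimes v_b)=\gamma_b\,v_b\otimes\eps,\qquad
U'(v_a\otimes\eps)=\gamma'_a\,\eps\otimes v_a
$$
with nonzero numbers $\gamma_b,\gamma'_a$. For $Y_{N+1}=U'LU$ this means
$$
Y_{N+1}(\eps\otimes v_b)=\sum_a(\eps\otimes v_a)\,\gamma'_a\gamma_b\,L_{ab}.
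$$
By (\ref{c2}), $e_kY_{N+1}=Y_{N+1}e_k$. Applying both sides to
$\eps\otimes v_b$ and using (\ref{spec}), we find
$\sigma_q(k)L_{ab}=L_{ab}\,\sigma_q(k)$.

\end{document}
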